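\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{facs}[theo]{Facts}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{ttt}[theo]{}
\newtheorem*{conv}{Convention}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\adj}{adj}
\newcommand{\End}{\mathcal{E}\!\mathit{nd}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oU}{\overline{U}}
\newcommand{\Waff}{W_{\mathrm{aff}}}

\title[Algebraic Brauer classes on open del Pezzo surfaces]{On the algebraic Brauer classes on open del~Pezzo surfaces of degree at most seven}
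\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the algebraic Brauer classes on complements of geometrically irreducible anticanonical curves in del Pezzo surfaces of degree $d\le7$, without using a computer. If the proper surface has a rational point and $d\neq2$, then every class is, modulo constants, the sum of a cyclic algebra and an algebra of the least possible degree. This fails for $d=2$. For $d\ge3$, two cyclic algebras always suffice. In degree four, we give a closed formula for the $4$-torsion classes of type~II, which so far required a generic algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a del Pezzo surface of degree $d\le7$ over a field $k$, let $H$ be its anticanonical class, and let $C\in|H|$ be geometrically irreducible. The subject of this article is the {\em open del Pezzo surface} $U=X\setminus C$. The algebraic part of its Brauer group, taken modulo constants, embeds into $H^1(k,\fP)$, where $\fP=\Pic\oU=\Pic\oX/\ZZ H$. By a {\em lift} of $\alpha\in H^1(k,\fP)$, we mean a preimage in $\Br_1(U)$.

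The groups $H^1(k,\fP)$ that may occur were listed by M.~Bright and J.~Lyczak~\cite{BL} using a computer. For proper surfaces, see \cite{SD,Co,VAV}, and for $d=5$, see~\cite{Ly}. The work closest to ours is that of J.~Jahnel and D.~Schindler~\cite{JS} on the case $d=4$. They show that the $2$-torsion is generated by classes of two types and, by running through $197$ groups, that there are two types of $4$-torsion. Three of these types are evaluated by norm residue symbols. For the $4$-torsion of type~II, they conclude that one has to resort, in general, to an algorithm working with $2$-cocycles over a field of degree up to~$64$.

In Theorem~\ref{types}, we read off the types from the extended Dynkin diagram, in every degree $d\le5$. Our main result then says how to represent each class. To state it, choose a cocycle $c$ for $\alpha$ and put
$$\chi(\sigma):=(c_\sigma\!\cdot\! H)/d\;\in\QQ/\ZZ\,.$$
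This is a character that depends only on $\alpha$. Let $m$ be its order, $L/k$ the corresponding cyclic extension, and $n$ the order of the restriction $\alpha_L\in H^1(L,\fP)$. We write $(\chi,f)$ for the class of a cyclic algebra.

\begin{theo}\label{main}
Let $k$ be an infinite field of characteristic $\neq2$, suppose that $X(k)\neq\emptyset$, and let $\alpha\in H^1(k,\fP)$.

{\rm a)} If $d\neq2$, then $\alpha$ has a lift of the form
$$(\chi,f)+[A]\,,$$
for $f\in k(X)^*$ and a central simple $k(X)$-algebra $A$ of degree $n$. For $d\ge3$, one has $n\le3$, so that this is a sum of two cyclic algebras.

{\rm b)} There is a lift of $\alpha$ that is represented by an Azumaya algebra on $U$ of degree $mn$, except possibly when $d=m=n=2$, in which case degree $8$ suffices. If $m=1$, then the algebra extends to $X$. In particular, every element of order $n$ in $\Br(X)/\Br(k)$ is represented by an Azumaya algebra of degree $n$.
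\end{theo}

The degrees $n$ and $mn$ are optimal, and part~a) is false for $d=2$ (Proposition~\ref{sharp}). We do not claim that the value $8$ is optimal. The assumption of a rational point cannot simply be dropped, as a lift need not exist without it~\cite{Ri}. For $d\ge3$, the last assertion of b) is essentially contained in the known descriptions \cite{SD,VAV}.

\subsubsection*{Explicit evaluation}
Over a number field, Theorem~\ref{main}.a) reduces the local evaluation maps for $d\ge3$ to two norm residue symbols, at every place. This includes affine cubic surfaces. For the $4$-torsion of type~II, Theorem~\ref{formula} gives the two symbols in terms of the equations of $X$. In Example~\ref{example}, we treat by hand the surface for which \cite{JS} needed the generic algorithm.

\subsubsection*{Origin of the methods}
The alcove argument in Section~\ref{sec2} is the one by which C.~Bonnaf\'e~\cite{Bo} classified quasi-isolated elements of reductive groups, extending Borel--de Siebenthal theory. Section~\ref{sec3} uses the rigidity of exceptional bundles, due to A.~Gorodentsev~\cite{Go}. The matrix identities in Section~\ref{sec4} were suggested by the theorem of V.~Serganova and A.~Skorobogatov~\cite{SS} that coordinatewise products of points on a universal torsor lie, after a dilatation, on a homogeneous space. We prove them directly.

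\begin{conv}
The field $k$ is infinite and of characteristic $\neq2$. A bar denotes base change to the separable closure $k^{\rm sep}$. We write $\Gamma$ and $\Gamma_L$ for the absolute Galois groups of $k$ and $L$, and $s_C\in H^0(X,\cO(H))$ for an equation of~$C$.
\end{conv}

\section{The Picard group and the affine Weyl group}\label{sec2}

\subsubsection*{Generalities}
Put $Q:=H^\perp\subset\Pic\oX$. It embeds into $\fP$, and the degree $D\mapsto D\cdot H$ identifies $\fP/Q$ with $\ZZ/d\ZZ$. The map $H^1(k,\Pic\oX)\to H^1(k,\fP)$ is injective, and its image consists of the classes with $\chi=0$. For $d\ge5$, the group $H^1(L,\Pic\oX)$ vanishes \cite[Theorem~29.3]{Ma}. Hence $n=1$ in this range.

The cocycle $c$ defines an affine operation
$$\sigma*v:=\sigma v+c_\sigma$$
of $\Gamma$ on $\fP\otimes\mathbb{R}$. A point $t$ is fixed if and only if $c_\sigma=t-\sigma t$ for all $\sigma$. In this case, we write $\alpha=[t]$. One has $N\alpha=0$ if and only if there is a fixed point in $\frac1N\fP$.

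Now let $d\le5$. For the form $-D\cdot D'+(D\cdot H)(D'\cdot H)/d$, the lattices $Q\subset\fP$ are the root and weight lattices of type $A_4$, $D_5$, $E_6$, $E_7$, or $E_8$, and $\Gamma$ acts via the Weyl group $W$ \cite[\S\S23--26]{Ma}. Thus, the affine operation is via $\widetilde W:=\fP\rtimes W$, and $\Gamma_L$ is the preimage of $\Waff:=Q\rtimes W$.

\begin{facs}[{\cite[V.3 and VI.2]{Bou}}]\label{alcove}
Consider a closed alcove, with vertices $v_i$ and simple affine roots $a_i\ge0$, where $a_i(v_j)=0$ for $i\neq j$. The indices are the nodes of the extended Dynkin diagram.

{\rm i)} One has $\sum n_ia_i=1$, for $n_i$ the marks of the diagram. A point lies in $\frac1N\fP$ if and only if all the $a_i$ take values in $\frac1N\ZZ$ on it.

{\rm ii)} The alcove is a fundamental domain for $\Waff$. The stabiliser in $\Waff$ of any of its points is generated by the reflections in the walls through that point.

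{\rm iii)} One has $\widetilde W=\Waff\rtimes\Omega$, for $\Omega\cong\ZZ/d\ZZ$ the stabiliser of the alcove.
\end{facs}

\subsubsection*{The types}
Let $W_t\subseteq W$ be the stabiliser of $t$ modulo $\fP$. It is isomorphic to the stabiliser of $t$ in $\widetilde W$. We abbreviate $W(R)\rtimes\ZZ/s\ZZ$ to $R.s$.

\begin{theo}[Classification]\label{types}
Let $d\le5$ and $0\neq\alpha\in H^1(k,\fP)$.

{\rm a)} Then $\alpha=[t]$, for $t$ the barycentre of a $\Gamma$-orbit $O$ of vertices of one alcove. The group $\Gamma_L$ fixes each vertex in $O$, and $n$ divides their common mark.

{\rm b)} Up to $\widetilde W$, the possible points $t$ are the following. We list $W_t$ and, in parentheses, the order of the class $[t]\in H^1(W_t,\fP)$, of which $\alpha$ is the pull-back.
$$\begin{array}{c|l}
d=5&\emptyset.5\,(5)\\
d=4&D_4.2\,(2),\ A_3A_1^2.2\,(2),\ A_2.4\,(4),\ A_1^4.4\,(4)\\
d=3&A_5A_1\,(2),\ D_4.3\,(3),\ A_2^3.3\,(3),\ A_1^4.3\,(6)\\
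d=2&D_6A_1\,(2),\ A_7.2\,(2),\ E_6.2\,(2),\ A_5A_2\,(3),\\
&A_3^2A_1.2\,(4),\ D_4A_1^2.2\,(4),\ A_2^3.2\,(6)\\
d=1&E_7A_1\,(2),\ D_8\,(2),\ E_6A_2\,(3),\ A_8\,(3),\\
&D_5A_3\,(4),\ A_7A_1\,(4),\ A_4^2\,(5),\ A_5A_2A_1\,(6)
\end{array}$$

{\rm c)} There is a vertex of some alcove that is fixed by $\Gamma_L$ and has mark exactly~$n$.
\end{theo}

\begin{proof}
a) Choose a fixed point $t_0$ and a closed alcove containing it. Let $S$ be the set of the vertices $v_i$ with $a_i(t_0)>0$. Write the operation of $\sigma\in\Gamma$ as $w\omega$, for $w\in\Waff$ and $\omega\in\Omega$. Then $\omega t_0$ lies in the alcove and is $\Waff$-equivalent to $t_0$. Hence both $\omega$ and $w$ fix $t_0$. Therefore, $\omega$ permutes $S$ and, by Fact~\ref{alcove}.ii), $w$ fixes $S$ pointwise. Take for $O$ any orbit in $S$. For $v_i\in O$, one has $\alpha_L=[v_i]$ and $n_iv_i\in\fP$, so that $n\mid n_i$.

b) By the same argument, $W_t$ is the semidirect product of the Weyl group of the diagram with $O$ removed and the stabiliser of $O$ in $\Omega$. Its only fixed point is $t$. Thus, the order of $[t]$ is that of $t$ modulo $\fP$, which is $n_i\cdot\#O$ by Fact~\ref{alcove}.i). The table results from listing the orbits of the subgroups of $\Omega$ on the five diagrams. A single node of mark $1$ yields the zero class.

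c) Apply the proof of a) over $L$, choosing $t_0\in\frac1n\fP$. For $v_i\in S$, one has $a_i(t_0)\ge\frac1n$, and hence $n_i\le n$. As $n\mid n_i$, equality holds.
\end{proof}

\subsubsection*{Degree four}
For $d=4$, each of the five degenerate quadrics containing $\oX$ yields two pencils of conics, with classes $e_i$ and $H-e_i$. The $e_i$ are orthonormal and $\fP=\ZZ^5\cup(\frac12+\ZZ)^5$ \cite[\S2]{JS}. One alcove has the vertices
$$\textstyle 0,\quad e_1,\quad \frac12(e_1+e_2),\quad\frac12(e_1+e_2+e_3),\quad\frac12(e_1+e_2+e_3+e_4\pm e_5)\,.$$
After renumbering, the four entries of the table are therefore
$$\textstyle \frac12e_1,\quad\frac12(e_1+e_2),\quad\frac14(e_1+e_2+e_3+2e_4),\quad\frac14(2e_1+2e_3+e_5)\,.$$
These give the $2$-torsion of types I and II and the $4$-torsion of types I and II from~\cite{JS}.

\begin{ttt}[A normal form for $4$-torsion of type II]\label{normal}
Suppose that $t=\frac14(2e_1+2e_3+e_5)$ and $m=4$. Comparing coordinates modulo $\ZZ$, one sees that each $\sigma\in\Gamma$ fixes the index $5$ and respects the partition $\{1,3\},\{2,4\}$. It interchanges the two blocks exactly when $\sigma e_5=-e_5$ in $\fP$, that is, when $c_\sigma$ has odd degree.

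The fifth degenerate quadric is thus defined over $k$. Completing a square, we may write $X$ as $q_1=0$, $q_2=w^2$, for quadratic forms $q_1,q_2$ in four variables other than $w$. Over $k^{\rm sep}$,
$$q_1=\sum_{i=1}^4b_ix_i^2\,,\qquad q_2=\sum_{i=1}^4b_i\theta_ix_i^2\,,$$
where the $\theta_i$ are distinct and $\Gamma$ permutes the triples $(x_i,b_i,\theta_i)$. The conics of the classes $e_5$ and $H-e_5$ are the preimages of the lines on the quadric surface $q_1=0$. The two rulings are defined over the quadratic field $k(\sqrt\Delta)$, for $\Delta:=\det q_1$, calculated in $k$-rational coordinates. Consequently, $\Gamma$ permutes the numbers
$$\eta_i:=(-1)^i\sqrt\Delta$$
in the same way as it permutes the indices.
\end{ttt}

\section{Azumaya algebras}\label{sec3}

\begin{lem}\label{slope}
Let $\cB$ be an Azumaya algebra on $U$ such that $\overline\cB\cong\End(\cE)$, for a vector bundle $\cE$ of rank $r$. Then $\cB$ lifts $[c_1(\cE)/r]$.
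\end{lem}

\begin{proof}
The descent datum yields isomorphisms $\cE\cong\sigma\cE\otimes\mathcal L_\sigma$. By the usual description of the map $\Br_1(U)\to H^1(k,\fP)$, whose sign we fix hereby, the image of $\cB$ is the class of $(\mathcal L_\sigma)$. Take first Chern classes and note that $\fP$ is torsion-free.
\end{proof}

\subsubsection*{Sums of line bundles}
From now on, fix a point $p\in X(k)$ and rigidify all line bundles on $\oX$ at $p$. Multiplication by $s_C$ identifies $\cO(D)$ with $\cO(D+H)$ on $\oU$. One obtains line bundles $\cO(\lambda)$ on $\oU$, for $\lambda\in\fP$, that are canonically compatible with tensor products and with~$\Gamma$.

Let $\Lambda$ be a nonempty finite $\Gamma$-set with an equivariant map to $(\fP,*)$. As $\sigma*\mu-\sigma*\lambda=\sigma(\mu-\lambda)$, the algebra
$$\End\Big(\bigoplus_{\lambda\in\Lambda}\cO(\lambda)\Big)=\bigoplus_{\lambda,\mu\in\Lambda}\cO(\mu-\lambda)$$
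descends to an Azumaya algebra $\cB_\Lambda$ on $U$ of degree $\#\Lambda$. The barycentre of $\Lambda$ is a fixed point, so $\cB_\Lambda$ lifts $\alpha$. Its Brauer class does not depend on $\Lambda$, since $\cB_\Lambda$ is a corner of $\cB_{\Lambda\sqcup\Lambda'}$. If all the differences $\mu-\lambda$ lie in $Q$, then $\cB_\Lambda$ extends to $X$ and is split at~$p$.

\subsubsection*{Four exceptional vertices}
Let $v$ be a vertex of mark $n>1$. Suppose that removing its node leaves a component of type $A_{n-1}$ that ends in a node $j$ of mark $1$. Then the orbit of $v_j\in\fP$ under the stabiliser of $v$ in $\Waff$ has $n!/(n-1)!=n$ elements. Inspection of the diagrams shows that this applies to all vertices, except for that of type $A_7.2$ in degree two and those of types $D_8$, $A_8$, and $A_7A_1$ in degree one. We call these four {\em exceptional}.

\begin{lem}\label{exc}
If $\chi=0$ and $\Gamma$ fixes an exceptional vertex $v$ of mark $n$, then an Azumaya algebra on $X$ of degree $n$ lifts $\alpha$.
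\end{lem}

\begin{proof}
{\em First step.} Existence of a bundle.

In a blown-up model, let $h$ be the class of a line in $\mathbf P^2$ and the $E_i$ the exceptional curves. Consider
$$(D,n)=(h,2),\quad(2h-E_1-E_2,3),\quad(2h-E_1,4)\,.$$
The positive roots are of the forms $E_i-E_j$, $h-E_i-E_j-E_l$, $2h$ minus six of the $E_i$, and, for $d=1$, $H-E_i$. Those whose intersection number with $D$ is divisible by $n$ span $Q\otimes\QQ$. For $D=h$, there are $28$ of them if $d=2$ and $56$ if $d=1$. For the other two classes and $d=1$, there are $36$ and $29$. Thus, $D/n$ is a vertex. It has order $n$ modulo $\fP$, and the numbers of roots identify it as the exceptional vertex of mark~$n$. After changing the blown-up model, $v\equiv D/n$ modulo $\fP$.

The system $|D|$ is base-point-free, $h^0(D)=n+1$, the higher cohomology of $\cO(D)$ vanishes, and so does all cohomology of $\cO(-D)$. Hence, the cokernel of $\cO(-D)\to\cO^{n+1}$ is a mutation of an exceptional pair and therefore an exceptional bundle~\cite{Go}. That is, it is simple and has no higher self-extensions. A twist $\cE$ of it satisfies $c_1(\cE)/n=v$. Its rank is $n$ and its degree is congruent to $D\cdot H=n+1$ modulo $n$.

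{\em Second step.} Uniqueness.

We recall why an exceptional bundle $\cE'$ with the same rank and the same $c_1\in\Pic\oX$ is isomorphic to $\cE$. Choose a smooth curve $Z\in|H|$. (For $d=1$, the anticanonical pencil has Mordell--Weil rank $8$ and so is not quasi-elliptic.) By Serre duality, $H^1(\End(\cE)(-H))=0$, so $\cE|_Z$ is simple. On a curve of genus one, this implies semistability and, rank and degree being coprime, stability. The same holds for $\cE'$.

Consequently, there are no nonzero maps $\cE'|_Z\to\cE(-jH)|_Z$ for $j\ge1$. It follows that $\Hom(\cE',\cE(-H))=0$, so that $\Ext^2(\cE,\cE')=0$. Likewise, $\Hom(\cE,\cE'(-H))=0$. By Riemann--Roch, the two bundles have the same $c_2$ and the Euler characteristic of the pair is $1$. There is hence a map $\cE\to\cE'$ that is nonzero on $Z$. By stability, it is invertible on $Z$. Its determinant is constant, so it is an isomorphism.

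{\em Third step.} Descent.

As $c_\sigma\in Q$ and $\sigma*v=v$, the second step shows that $\sigma\cE\otimes\cO(c_\sigma)\cong\cE$. Thus, $\End(\cE)$ is isomorphic to all its conjugates. It has no nontrivial automorphisms, since $\cE$ is simple and $\Pic\oX$ is torsion-free. Therefore it descends, and Lemma~\ref{slope} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.b)]
Suppose that there is a $\Gamma_L$-stable set $\Lambda_0\subset\fP$ of $n$ elements with differences in $Q$. Then take $\cB_\Lambda$, for $\Lambda$ the induced $\Gamma$-set, which has $mn$ elements. Such a set exists if $n=1$, or if the vertex provided by Theorem~\ref{types}.c) is not exceptional.

Otherwise, $d\le2$ and Lemma~\ref{exc} yields an algebra $\cA$ of degree $n$ on $X_L$. This settles the case $m=1$, and only $d=m=n=2$ remains. Here, the class of $\cB_\Lambda$ becomes, over $L$, the lift of $\alpha_L$ that vanishes at $p$. That is the class of the degree $4$ algebra $\cA\otimes\cA(p)^{\rm op}$. Pushing the corresponding twisted bundle forward along $U_L\to U$ gives degree $8$.
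\end{proof}

\section{Splitting off a cyclic algebra}\label{sec4}

The essential cases of Theorem~\ref{main}.a) are $(d,m,n)=(4,4,2)$ and $(3,3,3)$. In these degrees, $X$ is unirational over $k$ \cite[Theorems~29.4 and~30.1]{Ma}, \cite{Ko,Pi}. We may therefore choose $p$ in any given dense open subset.

In either case, we shall have a $\Gamma$-stable set $\Lambda\subset\fP$ whose subset $\Lambda_j$ of elements of degree $j\bmod d$ has size $n$, for every $j$. Lifting these elements to classes of degree $j\in\ZZ$, we get bundles $\cE_j:=\bigoplus_{\lambda\in\Lambda_j}\cO(\lambda)$ on $\oX$ such that $\cE_{j+d}=\cE_j(H)$.

A {\em factorisation} is a $d$-periodic sequence of matrices $M_j\colon\cE_j\to\cE_{j+1}$ without zero entries, such that all products of $d$ consecutive ones are the multiplication by one nonzero section $l$ of $\cO(H)$. Two factorisations are {\em equivalent} if they differ by diagonal automorphisms of the $\cE_j$ and by scalar factors on the $M_j$, both $d$-periodic.

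\begin{lem}\label{split}
Suppose that $m=d$ and that there is a factorisation equivalent to all its Galois conjugates. Then Theorem~\ref{main}.a) holds for $\alpha$.
\end{lem}

\begin{proof}
The divisor of $l$ is Galois invariant. After scaling $M_0$, we may assume that $l$ is defined over $k$. Equivalent factorisations with the same $l$ are conjugate under a constant diagonal matrix, as scalar factors with product $1$ can be absorbed.

Consider $M:=\bigoplus_{j\bmod d}M_j$ as a section of $\overline\cB_\Lambda$. The only diagonal matrices commuting with $M$ are scalars. Hence, for every $\sigma$, there is a unique conjugation $g_\sigma$ by a constant diagonal matrix such that $g_\sigma\sigma$ fixes $M$. By uniqueness, the $g_\sigma\sigma$ form a descent datum. The resulting algebra $\cB$ lifts $\alpha$, by Lemma~\ref{slope}.

This algebra contains $M$. It also contains $L$, obtained from the matrices that are scalar on each $\cE_j$. Conjugation by $M$ permutes the blocks cyclically, and $M^d=l/s_C$. Thus, $L$ and $M$ generate over $k(X)$ a cyclic subalgebra of class $(\chi,(l/s_C)^{\pm1})$. Take for $A$ its centraliser, which has degree $n$.
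\end{proof}

\subsubsection*{Degree four}

\begin{prop}\label{deg4}
In the situation of \ref{normal}, there is a factorisation by $2\times2$-matrices as required in Lemma~\ref{split}.
\end{prop}

\begin{proof}
Let $\Lambda$ consist of the eight points of $\fP$ nearest to $t$. Then $\Lambda_0=\{0,e_1+e_3\}$ and $\Lambda_2=\{e_1,e_3\}$. The four points $\frac12(e_1\pm e_2+e_3\pm e_4+e_5)$ are distributed to $\Lambda_1$ and $\Lambda_3$ according to the product of the signs. Every difference between $\Lambda_{j+1}$ and $\Lambda_j$ has degree $1$ and self-intersection $-1$, and so is the class of a line. Each entry of $M_j$ must be a multiple of the equation of that line. The two terms of $\det M_j$ cut out two distinct singular members of the pencil $|e_5|$ for $j$ even, and of $|H-e_5|$ for $j$ odd. In particular, $\det M_j\neq0$.

Choose $p=(p_1:\ldots:p_4:w_0)$ on no line and with $w_0\neq0$. The two points
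$$P_j:=(\eta_1p_1:\ldots:\eta_4p_4:\eta_jw_0)\,,\qquad j\in\ZZ/2\ZZ\,,$$
differ from $p$ only by signs. They therefore lie on $\oX$ and on no line. They are interchanged by $\sigma$ exactly when $c_\sigma$ has odd degree. Let $Z_j$ be the conic through $P_0$ in the pencil of $\det M_j$. It is smooth and contains $P_1$, too, as both points have the same image on the quadric surface. Moreover, $Z_0+Z_1$ is a hyperplane section $l=0$.

In the fibre $\cE_j(P_j)$, choose a line $T_j$ other than the two axes, periodically in $j$. We require that
$$M_j(P_j)\,T_j=0\qquad\text{and}\qquad\operatorname{im}M_j(P_{j+1})=T_{j+1}\,.$$
The first condition determines $M_j$ up to scaling its rows. It implies that $\det M_j$ vanishes on $Z_j$, so that $M_j(P_{j+1})$ has rank one. The second condition can then be met and determines $M_j$ up to a scalar. As the $T_j$ are unique up to diagonal automorphisms, the sequence $(M_j)$ is equivalent to its Galois conjugates.

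By construction, $M_{j+1}M_j$ vanishes at $P_{j+1}$. Hence $M_{j+2}M_{j+1}M_j$ vanishes at both points. Its entries have degree $0+1+0$ on $Z_j$ and so vanish on that conic. Consequently, $M_{j+3}M_{j+2}M_{j+1}M_j=l\,\Theta_j$ for an endomorphism $\Theta_j$ of $\cE_j$. Roots are not effective, so $\Theta_j$ is a constant diagonal matrix. Finally, $M_j\Theta_j=\Theta_{j+1}M_j$ forces all the $\Theta_j$ to be the same scalar. This scalar is nonzero, since $\det M_j\neq0$.
\end{proof}

\subsubsection*{Degree three}

\begin{prop}\label{deg3}
If $d=m=n=3$, then there is a factorisation by $3\times3$-matrices as required in Lemma~\ref{split}.
\end{prop}

\begin{proof}
By Theorem~\ref{types}.a), $\Gamma$ fixes the vertex $v$ of mark $3$ of an alcove. Let $\Lambda_j$ be the orbit under $W(A_2^3)$ of the vertex of mark $1$ and degree $j$. We take $v$ as the origin. Then $\Lambda_{-1}$, $\Lambda_0$, and $\Lambda_1$ lie in mutually orthogonal planes, and each consists of three vectors of norm $\frac23$ with sum zero. Thus, the differences between $\Lambda_{j+1}$ and $\Lambda_j$ have degree $1$ and norm $\frac43$, and so are classes of lines. We fix a cyclic order on each $\Lambda_j$ and denote successors by primes.

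{\em First step.} A relation between singular conics.

Choose $p$ on no line and such that its tangent plane cuts out an irreducible nodal cubic $Z$. This holds for general $p$. Indeed, having an ordinary double point is an open condition. It is satisfied at a general point of a line, on which the residual conics cut out a separable pencil of degree two.

Take a coordinate $z$ on the normalisation of $Z$ with $0$ and $\infty$ lying above $p$. Restriction to $Z$ yields a homomorphism $q\colon\Pic\oX\to(k^{\rm sep})^*$ that sends a line $\ell$ to the coordinate of $\ell\cap Z$. The equation $s_\ell$ of $\ell$, normalised by $s_\ell(p)=1$, pulls back to $1-z/q(\ell)$. Choose a homomorphism $q^{1/2}$ with square $q$, and put
$$\langle r\rangle:=q^{1/2}(r)-q^{1/2}(-r)\qquad\text{for }r\in Q\,.$$

Let $\ell_i+\ell_i^*$, for $i=1,\ldots,5$, be the singular members of a pencil $|\gamma|$ of conics. The section $F_i:=s_{\ell_i}s_{\ell_i^*}$ pulls back to $1-\tau_iz/q^{1/2}(\gamma)+z^2/q(\gamma)$, for $\tau_i:=(q(\ell_i)+q(\ell_i^*))/q^{1/2}(\gamma)$. Pull-back is injective on $H^0(\cO(\gamma))$, as $\gamma-H$ has negative degree. So the $\tau_i$ are distinct, and Lagrange's identity gives
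\begin{equation}\label{lagr}
\sum_{i=1}^5\frac{F_i}{\Pi_i}=0\,,\quad\text{for }\ \Pi_i:=\prod_{j\neq i}(\tau_i-\tau_j)=\prod_{j\neq i}\langle\ell_i-\ell_j\rangle\langle\ell_i-\ell_j^*\rangle\neq0\,.
\end{equation}

Suppose that, in a fixed affine coordinate on the pencil, the singular members are at $y_1,\ldots,y_5$ and the member through $p$ is at $y_0$. Up to a common affine transformation, $\tau_i=1/(y_0-y_i)$. Hence, up to a common factor, $F_i/\Pi_i$ is $(y_0-y_i)^2$ times a section independent of $p$. It follows that, for general $p$, every sum of two terms in (\ref{lagr}) defines a smooth conic. We assume this.

{\em Second step.} The matrices.

For $\nu\in\Lambda_{-1}$, $\lambda\in\Lambda_0$, and $\mu\in\Lambda_1$, the sum $\lambda+\mu+\nu=(\mu-\lambda')-(\lambda''-\nu)$ lies in $Q$. Let $\Phi$ be the product of the $27$ numbers $\langle\lambda+\mu+\nu\rangle$. We write $\Phi_\lambda$, $\Phi_{\lambda\mu}$, etc.\ for the subproducts in which the indicated elements are kept fixed. For $\kappa\in\Lambda_j$ and $\iota\in\Lambda_{j+1}$, put
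$$V_\kappa:=\langle\kappa'-\kappa\rangle\langle\kappa''-\kappa\rangle\,,\qquad d_\kappa:=(V_\kappa\Phi_\kappa)^{-1},\qquad N_{\iota\kappa}:=\Phi_{\iota\kappa}\,s_{\iota-\kappa}\,.$$
Let $N_j=(N_{\iota\kappa})$ and $M_j=(d_\iota N_{\iota\kappa})$ be the resulting maps $\cE_j\to\cE_{j+1}$.

Fix $\mu$ and $\nu$. The singular conics of class $\mu-\nu$ are $(\mu-\lambda)+(\lambda-\nu)$, for $\lambda\in\Lambda_0$, together with $(\nu'-\mu')+(\nu''-\mu'')$ and $(\nu'-\mu'')+(\nu''-\mu')$. Taking the first summand for $\ell_i$, one finds that their products $\Pi_i$ are
$$\frac{V_\lambda\Phi_\lambda\Phi_{\mu\nu}}{\Phi_{\lambda\mu}\Phi_{\lambda\nu}}\,,\qquad K\,\Phi_{\mu''\nu'}\Phi_{\mu'\nu''}\,,\qquad -K\,\Phi_{\mu'\nu'}\Phi_{\mu''\nu''}\,,$$
for $K:=\langle\mu'-\mu''\rangle\langle\nu'-\nu''\rangle$. Every bracket that we use occurs as a factor of some $\Pi_i$, and so is nonzero. The four factors $\Phi_{\bullet\bullet}$ in the last two expressions have product $\Phi\,\Phi_{\mu\nu}/(\Phi_\mu\Phi_\nu)$. Thus, (\ref{lagr}) becomes
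$$\sum_\lambda d_\mu N_{\mu\lambda}d_\lambda N_{\lambda\nu}d_\nu=-\frac{N_{\nu'\mu'}N_{\nu''\mu''}-N_{\nu'\mu''}N_{\nu''\mu'}}{\Phi\,V_\mu V_\nu K}\,.$$
The numerator is the $(\mu,\nu)$-entry of the adjugate $\adj N_1$. The denominator does not depend on $\mu$ and $\nu$, because $V_\mu\langle\mu'-\mu''\rangle$ is invariant under cyclic permutations. Hence $M_3M_2M_1$ is the multiplication by a nonzero constant times $\det N_1$.

By the first step, the entries $A_{\mu\nu}$ of $\adj N_1$ define irreducible conics, of classes $\mu-\nu$. If $\det N_1$ vanished, then one would have $A_{\mu\nu}A_{\mu'\nu'}=A_{\mu\nu'}A_{\mu'\nu}$, which is impossible for such conics. So $\det N_1\neq0$. The cyclically permuted products are then the same scalar, and $(M_j)$ is a factorisation.

{\em Third step.} Galois invariance.

The conjugates of $(M_j)$ arise from other choices of $z$ and $q^{1/2}$. Scaling $z$ does not change $q|_Q$. Inverting $z$ and $q^{1/2}$ reverses the sign of every bracket, which multiplies each $M_j$ by a scalar. Another square root multiplies $\langle r\rangle$ by $\varepsilon(r)$, for a character $\varepsilon\colon Q\to\{\pm1\}$. Write $\varepsilon(\lambda+\mu+\nu)=\varepsilon_\lambda\varepsilon_\mu\varepsilon_\nu$ with signs $\varepsilon_\kappa$. Up to factors depending only on $j$, the $d_\iota$ are then unchanged and $N_{\iota\kappa}$ is multiplied by $\varepsilon_\iota\varepsilon_\kappa^{-1}$. In each case, the result is an equivalent factorisation.
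\end{proof}

\subsubsection*{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}.a)]
For $m=1$, and in particular for $d=1$, this is part~b). For $n=1$, and in particular for $d\ge5$, the algebra $\cB_{\Gamma/\Gamma_L}$ has degree $m$ and contains $L$, so it is cyclic. By Theorem~\ref{types}.c), $n\le2$ for $d=4$ and $n\le3$ for $d=3$. Algebras of these degrees are cyclic, by Wedderburn's theorem. Four triples $(d,m,n)$ remain.

The case $(3,3,3)$ is Proposition~\ref{deg3}. In the case $(3,3,2)$, write $\alpha=-2\alpha+3\alpha$. The first summand has character $\chi$ and vanishes over $L$. The second has trivial character and order $2$. Both have been treated already.

For $d=4$ and $n=2$, the orbit $O$ in Theorem~\ref{types} consists of vertices of mark $2$. A generator of $\Omega$ interchanges the two such vertices. Hence, for $m=4$, Proposition~\ref{deg4} applies.

For $m=2$, we may take $t=\frac12(e_1+e_2)$. As in \cite[\S5]{JS}, a lift is the corestriction of a quaternion algebra $(\epsilon,g/s_C)$ from the quadratic \'etale algebra $k'$ over which the first degenerate quadric is defined. Here, $\epsilon$ is the discriminant of that quadric and $g$ is its tangent form at $p$. The character $\chi$ counts the sign changes on $e_1$ and $e_2$, and so corresponds to the norm $N\epsilon$. Multiplying by a square, assume that $\epsilon\notin k$ and write $g=u+\epsilon v$. The $k$-linear forms $u$ and $v$ are nonzero, as $X$ is smooth at $p$. The Steinberg relation gives $(\epsilon,g/u)=(-v/u,g/u)$. By the projection formula (cf.~\cite{RT}), the corestriction is
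$$(N\epsilon,u/s_C)+(-v/u,N(g)/u^2)\,.\qedhere$$
\end{proof}

\begin{prop}[Optimality]\label{sharp}
{\rm i)} If $(\chi,f)+[A]$ lifts $\alpha$, then $n$ divides $\deg A$.

{\rm ii)} Let $\operatorname{char}k=0$. Extend scalars to the function field $F$ of $|H|$ and take for $C$ the generic member. Then $mn$ divides the index of every lift of $\alpha$.

{\rm iii)} The assertion of Theorem~\ref{main}.a) is false for $d=2$.
\end{prop}

\begin{proof}
i) Over $L$, the class $[A]$ lifts $\alpha_L$.

ii) A lift $\widetilde\alpha$ has residue $\pm\chi$ along $C$. Its index over the completion at $C$ is $m$ times the index of $\widetilde\alpha_L|_{C_L}$ \cite[Theorem~5.15]{JW}. Write $\widetilde\alpha_L=\beta+\gamma$, for $\beta\in\Br(X_L)$ and $\gamma\in\Br(LF)$. If $N$ annihilates the restriction to $C_L$, then $N\gamma=-N\beta$ is unramified on the incidence variety in $X_L\times|H|$.

The reducible members $D_1+D_2$ of $|H|$ lie in codimension $\ge2$, since restriction to a smooth member shows that $\dim|D_i|\le D_i\cdot H-1$. Therefore, $N\gamma$ is unramified on the projective space $|H|_L$ and comes from $\Br(L)$. The incidence variety is generically a projective bundle over $X_L$, so $N\beta$ is constant. Hence $n\mid N$.

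iii) Start with a surface on which the Galois group acts as the full $W(E_7)$ \cite{Er}. Pass to the fixed field of the group $W_t$ of type $D_4A_1^2.2$, and then to the function field of the surface in order to acquire a rational point. By Theorem~\ref{types}, $[t]$ has order $4$, while $m=2$ and $n\mid2$. But $(\chi,f)+[A]$ would be annihilated by~$2$.
\end{proof}

\section{Evaluation of the $4$-torsion of type II and an example}

We use the notation of \ref{normal}, with indices modulo $4$. Let $p$ be a $k$-rational point, given by a $k$-rational vector with coordinates $p_1,\ldots,p_4$ and $w_0\neq0$. Put
\begin{gather*}
\rho:=\!\!\prod_{i\text{ odd},\,j\text{ even}}\!\!(\theta_i-\theta_j)\in k^*,\qquad\delta:=-\rho\,b_1b_3(\theta_1-\theta_3)^2\in k(\sqrt\Delta)^*,\\
l:=\sum_jb_j\eta_jp_jx_j\,,\qquad l_i:=\sum_jb_j(\theta_j-\theta_i)\eta_jp_jx_j-\eta_iw_0w\,.
\end{gather*}
The norm of $\delta$ is $\prod b_i\prod_{i<j}(\theta_i-\theta_j)^2\in\Delta k^{*2}$. Thus, $k(\sqrt\delta)/k$ is cyclic of degree four. Let $\psi$ be a faithful character of its Galois group.

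Define a symmetric matrix $G$ of linear forms by $G_{i,i+2}:=0$,
$$G_{ii}:=\frac{-l_{i+2}}{b_i(\theta_{i+1}-\theta_{i+2})(\theta_{i-1}-\theta_{i+2})}\,,\qquad G_{ij}:=\frac{\eta_j(x_ip_j+x_jp_i)}{\theta_{j+2}-\theta_{i+2}}\quad(j=i\pm1)\,.$$
These expressions are Galois equivariant. For $\xi_i$ the coordinates dual to the $x_i$, the quadratic form $\sum G_{ij}\xi_i\xi_j$ is therefore defined over $k$, and so is~$l$.

\begin{theo}[A closed formula]\label{formula}
The form $G$ has rank three over $k(X)$. Let $\big(\begin{smallmatrix}A&B\\B&D\end{smallmatrix}\big)$ be its Gram matrix on two $k$-rational vectors, chosen such that $A(B^2-AD)\neq0$ on $X$. Then the sum
\begin{equation}\label{closed}
\Big(\psi,\frac l{s_C}\Big)+\Big({-\frac{\rho A}l},\frac{B^2-AD}{l^2}\Big)
\end{equation}
of a cyclic algebra and a quaternion algebra lies in $\Br_1(U)$ and has order four modulo constants.
\end{theo}

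By \cite[\S3]{JS}, the $2$-torsion has index two in $H^1(k,\fP)$. Hence (\ref{closed}) supplies the one generator for which no formula was available.

\begin{proof}
{\em First step.} The kernel.

Put $y_i:=b_i(w_0x_i+wp_i)$. We claim that $Gy=0$ on $X$. Fix $i$ and write $g_j:=b_j(\theta_j-\theta_{i+2})$ and $\pi:=(\theta_{i+1}-\theta_{i+2})(\theta_{i-1}-\theta_{i+2})$. In the following, sums run over $j=i\pm1$. The equations of $X$ give
$$\textstyle\sum g_jx_j^2=w^2-g_ix_i^2\qquad\text{and}\qquad\sum g_jp_j^2=w_0^2-g_ip_i^2\,.$$
Consequently,
\begin{align*}
\textstyle\pi\sum G_{ij}y_j&=\textstyle-\eta_i\sum g_j(x_ip_j+x_jp_i)(w_0x_j+wp_j)\\
&=\textstyle-\eta_i(w_0x_i+wp_i)\big(\sum g_jx_jp_j+ww_0-g_ix_ip_i\big)\\
&=(w_0x_i+wp_i)\,l_{i+2}=-\pi G_{ii}y_i\,.
\end{align*}

{\em Second step.} The adjugate.

We show that
\begin{equation}\label{adj}
\adj G=\frac{\Delta\,l}{\rho\,b_1b_2b_3b_4}\;yy^{\rm T}\,.
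\end{equation}
Let $p$ vary, too. On $\oX\times\oX$, the vector $y$ vanishes only in codimension two. By the first step, $\adj G=\varphi\,yy^{\rm T}$ for a section $\varphi$ of $\cO(1,1)$, that is, for a bilinear form. It is invariant under changing the signs of $x_i$ and $p_i$ simultaneously. Hence $\varphi=\sum\varphi_ix_ip_i+\varphi_0ww_0$.

Take $p=(p_1,0,p_3,0,w_0)$ and put $a:=b_1p_1^2=-b_3p_3^2$, so that $w_0^2=a(\theta_1-\theta_3)$. For $x=p$, the matrix $G$ is diagonal, $l=l_1=l_3=0$, and $y\neq0$. Thus $\varphi=0$.

For $x=(p_1,0,-p_3,0,w_0)$, the matrix $G$ is diagonal again. One has $l=2\eta_1a$, $l_3=0$, $l_1=-2\eta_1w_0^2$, and $l_j=(\theta_1-\theta_j)l$ for $j=2,4$. Therefore,
$$G_{22}G_{33}G_{44}=\frac{2\eta_1w_0^2l^2}{\rho\,b_2b_3b_4}\qquad\text{and}\qquad y_1^2=4b_1aw_0^2\,,$$
in accordance with (\ref{adj}). The same holds for $x=(-p_1,0,p_3,0,w_0)$, by symmetry. These three values determine $\varphi_0$, $\varphi_1$, and $\varphi_3$. Interchanging the two blocks, one obtains $\varphi_2$ and $\varphi_4$. This proves (\ref{adj}).

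In $k$-rational coordinates, the scalar factor in (\ref{adj}) becomes $l/\rho$. So $G/l$ induces a nondegenerate ternary form over $k(X)$ whose determinant is $\rho$ modulo squares. Its even Clifford algebra $\beta$ is the second summand in (\ref{closed}).

{\em Third step.} The residues.

Let $Z\subset X$ be a prime divisor. As $w_0\neq0$, the vector $y$ vanishes at only one point of $X$. After dehomogenising, $G$ thus induces a ternary form over the local ring of $Z$ whose determinant is $l$ times a unit. Hence $\beta$ is unramified, unless $l$ vanishes on $Z$.

The hyperplane $l=0$ is tangent to the cone $q_1=0$. It cuts out two reduced conics, one from each of the two pencils. If $l$ vanishes on $Z$, it is therefore a uniformiser, and $k(Z)$ contains $\sqrt\Delta$. On $Z$, one has $l_1=l_3$, $l_2=l_4$, and $l_1-l_2=-2\eta_1w_0w\neq0$. Say $l_1\neq0$. The $(\xi_1,\xi_3)$-plane is defined over $k(\sqrt\Delta)$. In its rational basis $(1,1)$, $(\theta_1,\theta_3)$, the form $G$ has the determinant
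$$(\theta_1-\theta_3)^2\,\frac{l_1l_3}{\rho\,b_1b_3}\,,$$
which reduces to $-\delta$ times a nonzero square. So the residue of $\beta$ is $\delta$. If $l_2\neq0$ instead, one finds the conjugate of $\delta$, which has the same square class in $k(\sqrt\Delta)$.

Over $k(\sqrt\Delta)$, the character $\psi$ becomes the quadratic character of $\delta$. The residues of the two summands along $Z$ therefore cancel and, by purity, (\ref{closed}) lies in $\Br(U)$. Its residue along $C$ is $-\psi$, of order four. Over $k^{\rm sep}$, the class is unramified on the rational surface $\oX$, and hence zero.
\end{proof}

\begin{ex}\label{example}
The example in \cite[\S6]{JS} is the complement of $X_0=0$ in the surface over $\QQ$ given by
\begin{align*}
X_0^2+2X_0X_1-3X_0X_3+X_1^2-3X_1X_3-X_2^2-X_2X_4+2X_3^2-X_3X_4&=0\,,\\
-2X_0^2-X_0X_1+2X_0X_3-2X_1^2+2X_1X_3+X_2X_4-X_3^2&=0\,.
\end{align*}
Its lines are defined over a field of degree $64$, and $H^1(\QQ,\fP)\cong\ZZ/4\ZZ$. Put
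$$l:=X_2+X_3\,,\quad u:=X_2+5X_3\,,\quad R:=4X_2^2-7X_2X_3+5X_3^2-(X_0+X_1)u\,.$$
The construction above, for $p=(1:1:-1:2:-1)$, leads to
$$\Big(\psi,\frac l{X_0}\Big)+\Big({-\frac{15u}l},\frac{35R}{X_0^2}\Big)\,,$$
where $\psi$ belongs to the cyclic quartic field $\QQ\big(\sqrt{14(5+\sqrt5)}\big)$ of conductor $35$.

As this convenient point has $w_0=0$, we check the residues directly. On $u=0$, one has $35R=(70X_3)^2$. On $R=0$, the equations imply that
$$-15\,lu\,(X_0-X_1)^2=25\,(2X_2^2-X_2X_3+X_3^2)^2\,.$$
On $l=0$, one has $(X_0+X_1)/X_3=\frac12(3\pm\sqrt5)$ and $35R=70(5\mp\sqrt5)X_3^2$, which cancels the residue of the first summand. So the class generates the algebraic Brauer group modulo constants.

At the prime $5$, it evaluates to $0$ at $(1:-9:-2:1:-86)$ and to $\frac12$ at the seven other integral points listed in \cite{JS}. Up to the constant $\frac12$, these are the values found there by the generic algorithm.
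\end{ex}

\end{document}
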